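\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=2cm]{geometry}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\CH}{\mathsf{CH}}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{example}{Example}

\title{A Short Proof that Approximate Polynomial\\ Satisfiability is in the Counting Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate polynomial satisfiability (APS) is the problem of deciding whether the image of a polynomial map has the origin in its Zariski closure. Balaji, Shirmohammadi, Tavenas, and Worrell, and independently two other groups, recently placed APS in the counting hierarchy ($\CH$) over the rationals and over finite fields. Each proof combines a geometric reduction with the theorem of Andrews, Garg, and Schost on computing multivariate resultants.

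We give a short proof that uses neither ingredient. We attach to the input a single characteristic polynomial, and show by Gauss's lemma that its trailing coefficient decides APS. This criterion holds over every field and for every instance, with no preprocessing and no random choices. The characteristic polynomial is then computed from a classical trace formula, which we also prove. The only results imported from complexity theory concern integer arithmetic.
\end{abstract}

\section{Introduction}
\label{sec-intro}

A system of polynomial equations can be unsolvable and yet come arbitrarily close to having a solution. The polynomials $X_1$ and $X_1X_2-1$ have no common zero, but at $(t,1/t)$ they take the values $t$ and $0$. Exact solvability over the algebraic closure of the coefficient field is the decision problem known as Hilbert's Nullstellensatz. Andrews, Garg, and Schost~\cite{AGS26} placed it in the counting hierarchy by constructing uniform constant-depth circuits for the multivariate resultant. This paper concerns the approximate problem.

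\paragraph{Approximative Complexity.}
Guo, Saxena, and Sinhababu~\cite{GSS19} introduced approximate polynomial satisfiability and proved that it is $\mathsf{NP}$-hard and in $\mathsf{PSPACE}$. Border rank, null-cone membership, and the certification of hitting sets for $\overline{\mathsf{VP}}$ all reduce to it. Balaji, Shirmohammadi, Tavenas, and Worrell~\cite{BSTW26} lowered the upper bound to $\CH$, over $\Q$ and over finite fields. Our purpose is to give a simpler proof of their theorem.

\paragraph{Earlier Proofs.}
The proof in~\cite{BSTW26} uses a random projection to obtain $n+1$ polynomials in $n$ variables, any $n$ of which are algebraically independent. It then confines the values of $n$ of them to a random line. Perron's degree bound and an integrality argument show that the resulting branches detect approximate solutions. These branches are recovered from a perturbed resultant through the limit sets of Canny and Ierardi~\cite{Can90,Ier89}, and a further parameter removes the points at infinity.

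Two other proofs were found independently, and both cover additional coefficient fields. Agarwal, Hari, Pandey, and Shukla~\cite{AHPS26} use random sections and projections, Noether normalisation, a generic line, and the same limit sets. Andrews, Garg, Oliveira, and Schost~\cite{AGOS26} obtain the theorem as an application of their algorithms for Chow forms. All three proofs invoke the resultant circuits of~\cite{AGS26}. Over $\Q$ one can also combine the reduction from APS to the existential theory of the reals~\cite{BSTW26} with the recent $\CH$ bounds for that theory~\cite{Mei26,OAI26}.

\paragraph{The Present Proof.}
We replace the geometric reduction by one criterion, Theorem~\ref{thm-criterion}, which applies to the input as given. Its proof takes about a page and uses only the Nullstellensatz and two textbook facts about valuations. It involves no dimension theory, generic position, degree bounds for annihilators, or points at infinity. Moreover, the equations in the criterion have the form $X_i^d=(\text{terms of lower degree})$. For such equations elimination is given by a closed formula, so the general resultant is not needed either.

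The new contribution is this criterion, and in particular the argument of Claim~\ref{claim-negative}. The surrounding ideas have the following sources. Perturbing by $\varepsilon X_i^d$ and taking a trailing coefficient is the method of~\cite{Can90,Ier89}, applied to implicit equations in~\cite{MC92}. Taking $n+1$ linear combinations with indeterminate coefficients is the idea behind Chow forms. The role of annihilators in APS was identified in~\cite{GSS19}. From~\cite{BSTW26} we take the idea of comparing the Gauss valuation of an eliminant with that of its constant term, and of expressing the comparison with two quantifiers. We claim no novelty for the computational method. Elimination by residues and Newton's identities is classical~\cite{AK81,CDS96}, Newton's identities were used in constant depth in~\cite{AW24}, and we treat finite fields by lifting to the integers as in~\cite{AGS26}.

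\section{Main Results and Proof Overview}
\label{sec-overview}

\paragraph{Background.}
Let $k$ be a field with algebraic closure $K$. We write $[n]=\{1,\ldots,n\}$ and $[0,n]=\{0,\ldots,n\}$, and use the tuples of variables
\[
\bm X=(X_1,\ldots,X_n),\qquad \bm U=(U_0,\ldots,U_n),\qquad \bm Y=(Y_0,\ldots,Y_n).
\]

A \emph{valuation} on a field $\Omega$ is a map $\nu:\Omega\to\Q\cup\{\infty\}$, infinite exactly at $0$, such that $\nu(ab)=\nu(a)+\nu(b)$ and $\nu(a+b)\geq\min\{\nu(a),\nu(b)\}$. For a rational function in $\varepsilon$ and other variables, $\nu$ will denote the order at $\varepsilon=0$. We need two standard facts; see~\cite{Lang}. First, a valuation extends to the algebraic closure of its field. Second, define the valuation of a polynomial over $\Omega$ to be the least valuation of its coefficients. This \emph{Gauss valuation} again satisfies $\nu(PQ)=\nu(P)+\nu(Q)$ (Gauss's lemma).

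\paragraph{The APS Problem.}
An instance of $\APS_k$ is a tuple $\bm f=(f_1,\ldots,f_m)\in k[\bm X]^m$. It is \emph{positive} if the Zariski closure of $\bm f(K^n)\subseteq K^m$ contains $\bm 0$, and \emph{negative} otherwise.

\paragraph{Statement of Main Results.}
We prove the main theorem of~\cite{BSTW26}. The input may be given in dense form, in sparse form, or by arithmetic circuits, and a finite field may be specified as part of the input.

\begin{restatable}{theorem}{mainTheorem}
\label{thm-main}
If $k=\Q$ or $k=\F_q$, then $\APS_k\in\CH$.
\end{restatable}

Fix an integer $d\geq1$ strictly larger than the degree of every $f_j$, and put
\begin{equation}
\label{eq-g}
F(U,\bm X):=\sum_{j=1}^m U^jf_j(\bm X),\qquad
\begin{aligned}
g_0(U_0,\bm X)&:=F(U_0,\bm X),\\
g_i(U_i,\bm X)&:=F(U_i,\bm X)+\varepsilon X_i^d\qquad(i\in[n]).
\end{aligned}
\end{equation}
We eliminate $\bm X$ from the $n+1$ equations $g_i=Y_i$. For $i\in[n]$, the equation $g_i=Y_i$ can be written $P_i=0$, where
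\begin{equation}
\label{eq-P}
P_i:=X_i^d-\varepsilon^{-1}\bigl(Y_i-F(U_i,\bm X)\bigr).
\end{equation}
Let $\Lambda:=k[\varepsilon^{-1},\bm U,Y_1,\ldots,Y_n]$. The quotient $\Lambda[\bm X]/(P_1,\ldots,P_n)$ is a free $\Lambda$-module of rank $d^n$ (Lemma~\ref{lem-basis}). Let $M$ be the matrix of multiplication by $g_0$ on this module, and define
\begin{equation}
\label{eq-R}
R(\bm U,\bm Y):=\det(Y_0I-M)\in k[\varepsilon^{-1}][\bm U,\bm Y].
\end{equation}
Since $R$ is monic in $Y_0$, it is nonzero. Let $A\in k[\bm U,\bm Y]$ be its \emph{trailing coefficient}, that is, the coefficient of $\varepsilon^{\nu(R)}$.

\begin{restatable}{theorem}{criterionTheorem}
\label{thm-criterion}
Over any field $k$, the instance $\bm f$ is positive if and only if $A(\bm U,\bm 0)$ is the zero polynomial.
\end{restatable}

\begin{example}
Take $n=1$, $d=2$, and $\bm f=(X_1,X_1-c)$ with $c\in k$. Write $a_i=U_i+U_i^2$ and $b_i=Y_i+cU_i^2$. Then $R$ is the product of $b_0-a_0x$ over the two roots of $\varepsilon x^2+a_1x-b_1$, so
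\[
R=\varepsilon^{-1}a_0(a_1b_0-a_0b_1)+b_0^2,
\qquad
A(\bm U,\bm 0)=c\,a_0U_0U_1(U_0-U_1).
\]
Thus $A(\bm U,\bm 0)=0$ exactly when $c=0$, which is when $\bm f$ is positive.
\end{example}

\paragraph{Proof Outline.}
The polynomial $R$ is a relation among $g_0,\ldots,g_n$. Letting $\varepsilon$ tend to $0$ turns it into a relation among the $f_j$, and for a positive instance every such relation vanishes at the origin. For a negative instance, we set $Y_0,\ldots,Y_n$ to zero \emph{one at a time}. As a polynomial in the pair $(U_i,Y_i)$, the eliminant splits into factors $Y_i-g_i(U_i,\bm x)$. We need no information about the points $\bm x$, because for a negative instance the values $f_j(\bm x)$ are never all of positive valuation. Deleting $Y_i$ therefore changes the valuation of no factor, and the trailing coefficient survives. Section~\ref{sec-criterion} gives the details. Section~\ref{sec-algorithm} computes $R$ in $\CH$ from the traces of the powers of $M$.

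\section{Encoding Conventions}
\label{sec-prelim}

\paragraph{Field elements and polynomials.}
Rational numbers are fractions of binary integers. A finite field is given as $\F_p[\Theta]/(\mu)$ with $\mu$ irreducible, and its elements are written in the power basis. We assume that the $f_j$ are given by arithmetic circuits with gates $+,-,\times$ of fan-in two. Dense representations, and sparse ones with binary exponents, convert to circuits in polynomial time by repeated squaring.

\paragraph{Integer arithmetic.}
The counting hierarchy is the union of the classes $\mathsf{PP},\mathsf{PP}^{\mathsf{PP}},\ldots$. It is closed under polynomial-time Turing reductions and under quantification over strings of polynomial length. We use two results about binary integers.
\begin{enumerate}
\item[(I)] Iterated addition, iterated multiplication, and division with remainder have Dlogtime-uniform threshold circuits of constant depth and polynomial size~\cite{HAB02}.
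\item[(II)] Given an arithmetic circuit over $\Z$ without variables, and an index $b$ in binary, the sign and the $b$th bit of its value can be determined in $\CH$~\cite{ABKM09}.
\end{enumerate}

\paragraph{Explicit families.}
Let $(G_w)$ be a family of integer polynomials indexed by strings $w$. We call it \emph{explicit} if $G_w$ has $\poly(|w|)$ variables, its degree and the bit lengths of its coefficients are at most $2^{\poly(|w|)}$, and the sign and any bit of any coefficient can be determined in $\CH$ from $w$, the exponent vector, and the bit position, all in binary. Integers are included, as polynomials without variables. The following closure properties are standard~\cite{Bur09,KP11}.

\begin{lemma}
\label{lem-closure}
\leavevmode
\begin{enumerate}
\item[(a)] The polynomials computed by arithmetic circuits $w$ over $\Z$ form an explicit family.
\item[(b)] Let $(G_{w,j})$ be explicit, with variables not depending on $j$, and let the binary integer $t$ be computable from $w$ in polynomial time. Then $\sum_{j=0}^tG_{w,j}$ and $\prod_{j=0}^tG_{w,j}$ are explicit.
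\item[(c)] Explicitness is preserved by extracting the coefficient of a given monomial in some of the variables, by partial differentiation, and by taking coefficientwise quotients or remainders by an explicit positive integer.
\end{enumerate}
\end{lemma}
\begin{proof}
The size bounds hold because degrees add under multiplication, and the sum of the absolute values of the coefficients is subadditive and submultiplicative.

Run the circuits in~(I) on $2^{\poly(|w|)}$ input bits that are decidable in $\CH$. Gates then have names of polynomial length, and evaluating each layer costs a constant number of levels of $\CH$. This proves~(b) for integers. It also proves~(c), whose operations act on one coefficient at a time.

For polynomials in $v$ variables, choose $\delta=2^{\poly(|w|)}$ so that all the polynomials concerned have degree less than $\delta$ and coefficients of absolute value less than $2^{\delta-1}$. Put $\kappa(G):=G(2^\delta,2^{\delta^2},\ldots,2^{\delta^v})$. The digits of $\kappa(G)+\sum_{0\leq e<\delta^v}2^{\delta-1}2^{\delta e}$ in base $2^\delta$ are the coefficients of $G$, each increased by $2^{\delta-1}$. By the integer case of~(b), $G$ is therefore explicit if and only if $\kappa(G)$ is. Now~(b) follows because $\kappa$ is a ring homomorphism. Part~(a) follows from~(II), since the numbers $2^{\delta^i}$ are obtained by polynomially many squarings.
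\end{proof}

\section{Reducing APS to a Characteristic Polynomial}
\label{sec-criterion}

This section proves Theorem~\ref{thm-criterion}. We first check that $R$ is well defined and that it eliminates $\bm X$.

\begin{lemma}
\label{lem-basis}
Let $\Lambda$ be a commutative ring, and let $P_i=X_i^d-Q_i\in\Lambda[\bm X]$ with $\deg Q_i<d$ for $i\in[n]$. Then the monomials $\bm X^{\bm\alpha}$ with $\bm\alpha\in[0,d-1]^n$ form a $\Lambda$-basis of $\Lambda[\bm X]/(P_1,\ldots,P_n)$.
\end{lemma}
\begin{proof}
For $\bm\alpha\in[0,d-1]^n$ and $\bm\beta\in\Z_{\geq0}^n$, the product $\bm X^{\bm\alpha}P_1^{\beta_1}\cdots P_n^{\beta_n}$ equals $\bm X^{\bm\alpha+d\bm\beta}$ plus terms of lower degree. Every monomial occurs exactly once as $\bm X^{\bm\alpha+d\bm\beta}$, so these products form a basis of $\Lambda[\bm X]$. Those with $\bm\beta\neq\bm 0$ span the ideal $(P_1,\ldots,P_n)$.
\end{proof}

We always write multiplication matrices in this monomial basis. Since the basis does not depend on $\Lambda$, forming these matrices commutes with any ring homomorphism applied to the coefficients.

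\begin{lemma}
\label{lem-vanishing}
Let $\Omega\supseteq k(\varepsilon)$ be an algebraically closed field, and let $\bm u,\bm y\in\Omega^{n+1}$. Then $R(\bm u,\bm y)=0$ if and only if some $\bm x\in\Omega^n$ satisfies $g_i(u_i,\bm x)=y_i$ for all $i\in[0,n]$.
\end{lemma}
\begin{proof}
Put $h_i:=y_i-g_i(u_i,\bm X)$. Then $R(\bm u,\bm y)$ is the determinant of multiplication by $h_0$ on $\Omega[\bm X]/(h_1,\ldots,h_n)$. It is nonzero exactly when $h_0$ is a unit of this ring, that is, when $1\in(h_0,\ldots,h_n)$. By the Nullstellensatz, this happens exactly when $h_0,\ldots,h_n$ have no common zero.
\end{proof}

\criterionTheorem*

The theorem is the conjunction of the next two claims.

\begin{claim}
\label{claim-positive}
If $\bm f$ is positive, then $A(\bm U,\bm 0)=0$.
\end{claim}
\begin{proof}
Lemma~\ref{lem-vanishing}, applied in the algebraic closure of $k(\varepsilon,\bm U,\bm X)$ with $\bm x=\bm X$, gives the identity $R(\bm U,g_0,\ldots,g_n)=0$. Multiplying by $\varepsilon^{-\nu(R)}$ and setting $\varepsilon=0$, we obtain
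\[
A\bigl(\bm U,F(U_0,\bm X),\ldots,F(U_n,\bm X)\bigr)=0.
\]
So for each $\bm u\in K^{n+1}$, the polynomial $A\bigl(\bm u,\sum_ju_0^jZ_j,\ldots,\sum_ju_n^jZ_j\bigr)\in K[Z_1,\ldots,Z_m]$ vanishes on $\bm f(K^n)$. It therefore vanishes on the closure of this set, which contains $\bm 0$. Hence $A(\bm u,\bm 0)=0$ for all $\bm u$, and the claim follows because $K$ is infinite.
\end{proof}

\begin{claim}
\label{claim-negative}
If $\bm f$ is negative, then $A(\bm U,\bm 0)\neq0$.
\end{claim}
\begin{proof}
Put $R_0:=R$ and $R_{i+1}:=R_i|_{Y_i=0}$ for $i\in[0,n]$. We show by induction that $\nu(R_i)=\nu(R)$. For $i=n+1$, this says that $\varepsilon^{\nu(R)}$ has a nonzero coefficient in $R(\bm U,\bm 0)$, which is the claim.

Fix $i\in[0,n]$ with $\nu(R_i)=\nu(R)$; in particular $R_i\neq0$. Let $\Omega$ be an algebraic closure of $K(\varepsilon,(U_l,Y_l)_{l\neq i})$. Extend $\nu$ to $\Omega$, and then to $\Omega[U_i,Y_i]$ as the Gauss valuation. On the subring $k[\varepsilon^{-1},\bm U,\bm Y]$, which contains $R_i$ and $R_{i+1}$, this is still the order at $\varepsilon=0$.

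Since $\bm f$ is negative, some $H\in K[Z_1,\ldots,Z_m]$ vanishes on $\bm f(K^n)$ and has constant term $1$. Then $H(\bm f)$ is the zero polynomial, so $H(\bm f(\bm x))=0$ for every $\bm x\in\Omega^n$. If all the $f_j(\bm x)$ had positive valuation, this equation would express $1$ as a sum of terms of positive valuation, which is impossible. So $\nu(f_j(\bm x))\leq0$ for some $j\in[m]$. As $f_j(\bm x)$ is the coefficient of $U_i^j$ in $g_i(U_i,\bm x)$, we conclude that
\begin{equation}
\label{eq-large}
\nu\bigl(g_i(U_i,\bm x)\bigr)\leq0\qquad\text{for every }\bm x\in\Omega^n.
\end{equation}

Next we factor $R_i$ in $\Omega[U_i,Y_i]$. Let
\[
V:=\{\bm x\in\Omega^n: g_l(U_l,\bm x)=0\text{ for }l<i,\text{ and }g_l(U_l,\bm x)=Y_l\text{ for }l>i\}.
\]
By Lemma~\ref{lem-vanishing}, the zero set of $R_i$ in $\Omega^2$ is the union of the zero sets of the polynomials $Y_i-g_i(U_i,\bm x)$ with $\bm x\in V$. Each of these is monic of degree one in $Y_i$, hence irreducible, and so divides $R_i$ by the Nullstellensatz. Thus only finitely many of them are distinct. Their product has the same zero set as $R_i$, and hence the same irreducible factors. Consequently
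\[
R_i=c\prod_{s=1}^{t}\bigl(Y_i-g_i(U_i,\bm x_s)\bigr)
\qquad\text{and}\qquad
R_{i+1}=c\prod_{s=1}^{t}\bigl(-g_i(U_i,\bm x_s)\bigr)
\]
for some $c\in\Omega^\times$, some $t\geq0$, and points $\bm x_1,\ldots,\bm x_t\in V$, not necessarily distinct. By~\eqref{eq-large},
\[
\nu\bigl(Y_i-g_i(U_i,\bm x_s)\bigr)
=\min\bigl\{0,\nu(g_i(U_i,\bm x_s))\bigr\}
=\nu\bigl(-g_i(U_i,\bm x_s)\bigr).
\]
Gauss's lemma now gives $\nu(R_{i+1})=\nu(R_i)$.
\end{proof}

\section{The Characteristic Polynomial is in the Counting Hierarchy}
\label{sec-algorithm}

Up to sign and a power of $\varepsilon$, the polynomial $R$ is a multivariate resultant, so at this point we could appeal to~\cite{AGS26} as the earlier proofs do. The shape of the equations~\eqref{eq-P} allows a direct computation instead. We start from the classical residue formula for the trace, with a proof that follows Scheja and Storch~\cite{SS75}.

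\begin{lemma}
\label{lem-trace}
In the setting of Lemma~\ref{lem-basis}, let $J:=\det(\partial P_i/\partial X_j)$, and let $M_h$ be the matrix of multiplication by a polynomial $h\in\Lambda[\bm X]$ of degree at most $L$. Then $\Tr M_h$ is the coefficient of $(X_1\cdots X_n)^{d(L+1)-1}$ in
\begin{equation}
\label{eq-trace}
h\,J\,\prod_{i=1}^n\,\sum_{l=0}^{L}Q_i^{\,l}X_i^{d(L-l)}.
\end{equation}
\end{lemma}
\begin{proof}
We work with formal series of homogeneous Laurent polynomials in $\bm X$ of decreasing degrees. In this ring $P_i$ has the inverse
\begin{equation}
\label{eq-inverse}
P_i^{-1}=\sum_{l\geq0}Q_i^{\,l}X_i^{-d(l+1)},
\end{equation}
whose $l$th term has degree at most $-d-l$. For $c\in\Lambda[\bm X]$, let $\rho(c)$ be the coefficient of $(X_1\cdots X_n)^{-1}$ in $c/(P_1\cdots P_n)$. If $c$ is a multiple of $P_i$, then this series contains no negative power of $X_i$. So $\rho$ vanishes on the ideal $(P_1,\ldots,P_n)$. If $\deg c\leq n(d-1)$, then only the terms with $l=0$ contribute, and $\rho(c)$ is the coefficient of $(X_1\cdots X_n)^{d-1}$ in $c$.

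Let $\bm X'$ be a second tuple of variables. Changing one variable at a time, write
\[
P_i(\bm X)-P_i(\bm X')=\sum_{j=1}^nB_{ij}\cdot(X_j-X_j'),
\qquad
\Delta:=\det(B_{ij})=\sum_sa_s(\bm X)\,b_s(\bm X').
\]
The $B_{ij}$ are divided differences, so $\sum_sa_s(\bm X)b_s(\bm X)=J$. As a matrix of polynomials in $\bm X$, $(B_{ij})$ is $\operatorname{diag}(X_1^{d-1},\ldots,X_n^{d-1})$ plus terms of lower degree. Hence $\Delta$ is $(X_1\cdots X_n)^{d-1}$ plus terms of lower degree in $\bm X$, and so $\sum_s\rho(a_s)\,b_s=1$.

By Cramer's rule, each $(X_j-X_j')\Delta$ lies in the ideal generated by all the $P_i(\bm X)$ and $P_i(\bm X')$. The same is then true of $(c(\bm X)-c(\bm X'))\Delta$ for every $c\in\Lambda[\bm X]$. Applying $\rho$ in the variables $\bm X$, and then renaming $\bm X'$ as $\bm X$, gives
\[
\sum_s\rho(ca_s)\,b_s\equiv c\sum_s\rho(a_s)\,b_s=c\pmod{P_1,\ldots,P_n}.
\]
Multiplication by $h$ on the quotient is therefore the sum of the maps $c\mapsto\rho(ca_s)\,hb_s$. Such a map has trace $\rho(hb_sa_s)$, and so $\Tr M_h=\rho(hJ)$.

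Finally, $\deg(hJ)\leq L+n(d-1)$, so the terms of~\eqref{eq-inverse} with $l>L$ do not contribute to $\rho(hJ)$. Dropping them and multiplying by $(X_1\cdots X_n)^{d(L+1)}$ yields~\eqref{eq-trace}.
\end{proof}

\begin{proposition}
\label{prop-charpoly}
Let $\Lambda$ be a polynomial ring over $\Z$. Given $d$ in binary and circuits over $\Z$ for $h,Q_1,\ldots,Q_n\in\Lambda[\bm X]$, all of degree less than $d$ in $\bm X$, let $M_h$ be as in Lemma~\ref{lem-trace}. Then the polynomials $\det(Y_0I-M_h)$, indexed by these data, form an explicit family.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem-closure} a fixed number of times. Part~(b) of that lemma covers in particular powers with binary exponents, and factorials. Put $D:=d^n$. The polynomials $h$ and $Q_i$ are explicit, and so is $J$, by its expansion as a sum over permutations. For $r\in[D]$, let $\tau_r:=\Tr(M_h^r)$. Lemma~\ref{lem-trace}, applied to $h^r$ with $L=dD$, shows that the $\tau_r$ are explicit.

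Write $\det(Y_0I-M_h)=\sum_{e=0}^Dc_eY_0^{D-e}$. Newton's identities, in generating-function form, say that $\sum_ec_eT^e=\exp\bigl(-\sum_{r\geq1}\Tr(M_h^r)T^r/r\bigr)$. Truncating both series and clearing denominators, we obtain
\[
(D!)^{D+1}c_e=\coeff_{T^e}\sum_{l=0}^D\frac{(D!)^{D+1-l}}{l!}
\Bigl(-\sum_{r=1}^D\frac{D!}{r}\,\tau_rT^r\Bigr)^{l}
\qquad(e\in[0,D]).
\]
Both fractions are integers, so the right-hand side is explicit. Dividing by $(D!)^{D+1}$ shows that the $c_e$, and hence the characteristic polynomial, are explicit.
\end{proof}

\mainTheorem*
\begin{proof}
We first lift the input to the integers. If $k=\Q$, let $\theta:=1/a$, where $a$ is the product of the denominators in the input. If $k=\F_p[\Theta]/(\mu)$, let $\theta$ be the class of $\Theta$. In both cases, each input constant is the value at $\theta$ of a polynomial in $\Z[\Theta]$ that we can write down in polynomial time. Replacing the constants by these polynomials gives circuits over $\Z$ in the variables $\Theta,\bm X$. If they have $N$ gates in total, take $d:=2^N+1$, which exceeds their degrees.

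Carry out the construction \eqref{eq-g}--\eqref{eq-R} with $\Z[\Theta]$ in place of $k$, treating $\varepsilon^{-1}$ as a variable. By Proposition~\ref{prop-charpoly}, the result is an explicit polynomial
\[
\sum_{s,\bm\alpha,\bm\beta}r_{s,\bm\alpha,\bm\beta}(\Theta)\,\varepsilon^{-s}\bm U^{\bm\alpha}\bm Y^{\bm\beta}.
\]
By the remark after Lemma~\ref{lem-basis}, substituting $\theta$ for $\Theta$ gives $R$.

For an explicit polynomial $r=\sum_{e=0}^{E}\gamma_e\Theta^e$, we can test in $\CH$ whether $r(\theta)=0$. Over $\Q$, this is the vanishing of the explicit integer $\sum_e\gamma_ea^{E-e}$. Over a finite field, the coordinates $\theta_{e,j}\in[0,p-1]$ of $\theta^e$ in the power basis are computable in polynomial time, and we test whether the explicit integers $(\sum_e\gamma_e\theta_{e,j})\bmod p$ vanish for all $j$. An explicit integer is tested for zero by quantifying over its bits.

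By Theorem~\ref{thm-criterion}, $\bm f$ is negative if and only if the highest power of $\varepsilon^{-1}$ in $R$ occurs in a monomial free of $\bm Y$, that is, if and only if
\[
\exists s,\bm\alpha:\quad
r_{s,\bm\alpha,\bm 0}(\theta)\neq0
\quad\text{and}\quad
\forall s'>s\ \ \forall\bm\alpha',\bm\beta:\ r_{s',\bm\alpha',\bm\beta}(\theta)=0.
\]
The degree bound for explicit families lets us restrict all these indices to polynomial bit length. The condition is therefore in $\CH$, and so is its negation.
\end{proof}

\end{document}
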